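\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{notation}[theo]{Notations}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\title{Frobenius forms for the monoid algebras of finite rings.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a finite ring and let $k[R]$ be the algebra of its multiplicative monoid over a field $k$. Steinberg proved that $k[R]$ is a Frobenius algebra when $R$ is a Frobenius ring whose order is invertible in $k$. We prove the converse and settle the remaining characteristics. The algebra $k[R]$ is self-injective if and only if it is Frobenius. This happens exactly when $R$ is a Frobenius ring and, if $k$ has characteristic $p>0$, the $p$-primary part of $R$ is a product of fields.

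In particular, the semigroup determinant of a finite ring is non-zero if and only if the ring is Frobenius. An explicit bilinear form with integer values extends the classification to every commutative ring of coefficients. Finally, we show that the analogous converse for symmetric algebras is false.
\end{abstract}

\noindent{\it\footnotesize Key words: Finite ring. Monoid algebra. Frobenius algebra. Symmetric algebra. Semigroup determinant.}

\noindent{\it\footnotesize A.M.S. subject classification: 16L60, 20M25, 16P10, 16D50.}

\section{Frobenius forms for the monoid algebras of finite rings.}

\subsection{Introduction.}

Let $R$ be a finite ring and $k$ be a non-zero commutative ring. The monoid algebra $k[R]$ is the free $k$-module on symbols $[a]$, for $a\in R$, with product $[a][b]=[ab]$. A linear form on $k[R]$ is a function $\tau:R\to k$, and the bilinear form $(x,y)\mapsto\tau(xy)$ has matrix $\big(\tau(ab)\big)_{a,b\in R}$. So the existence of a non-degenerate associative form is governed by the \emph{semigroup determinant}
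$$\theta_R=\det\big(X_{ab}\big)_{a,b\in R}\in\Z[X_r\ ;\ r\in R].$$
Unlike the determinant of a group, this polynomial can be zero. This leads to the following problem: for which pairs $(R,k)$ is $k[R]$ a Frobenius algebra, or at least a self-injective algebra?

The first results concern matrix rings. Okni\'nski and Putcha \cite{OP} proved that $\C[M_n(\F_q)]$ is semisimple. Kov\'acs \cite{Ko} showed that $k[M_n(\F_q)]$ is a product of matrix algebras over group algebras when $q$ is invertible in $k$ (see also \cite{Ku}). Motivated by coding theory, Wood \cite{W2} factored $\theta_R$ for a commutative chain ring. Steinberg \cite{St} factored the determinant of every commutative semigroup, and recent work on the commutative case can be found in \cite{Sh}. In the same article Steinberg proved that $k[R]$ is a Frobenius algebra if $R$ is a Frobenius ring and $k$ is a field whose characteristic does not divide $|R|$.

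As far as we know, it has not been determined for general finite rings whether these two hypotheses are needed. The difficulty is that the addition of $R$ plays no role in the definition of $k[R]$, and a non-degenerate form need not come from an additive character. Our main result solves the problem for all $R$ and all $k$. We denote by $R_p$ the $p$-primary part of $R$, so that $R=\prod_pR_p$ as a ring.

\begin{theox}\label{A}
Let $R$ be a finite ring and $k$ be a non-zero commutative ring. The following are equivalent.
\begin{enumerate}
\item The left $k[R]$-module $\Hom_k(k[R],k)$ is projective.
\item $k[R]$ is a Frobenius $k$-algebra.
\item $R$ is a Frobenius ring, and $R_p$ is a product of fields for every prime $p$ which is not invertible in $k$.
\end{enumerate}
\end{theox}

Over a field, the first condition says that $k[R]$ is self-injective. Here are some particular cases.
\begin{itemize}
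\item The determinant $\theta_R$ is non-zero if and only if $R$ is a Frobenius ring.
\item If $R$ is self-injective but not Frobenius, then $k[R]$ is self-injective over no field.
\item If $R$ has order a power of $p$ and $k$ is a field of characteristic $p$, then $k[R]$ is self-injective if and only if $R$ is a product of fields.
\item The $\Z$-algebra $\Z[R]$ is Frobenius if and only if $R$ is a product of fields. For $R=\Z/n\Z$, this means that $n$ is square-free.
\end{itemize}

One could expect in the same way that $\C[R]$ is symmetric if and only if $R$ is symmetric. This is false.

\begin{theox}\label{B}
Let $R$ be a finite ring and $k$ be a field in which $|R|$ is invertible. Then
$$R\hbox{ symmetric}\ \Longrightarrow\ k[R]\hbox{ symmetric}\ \Longrightarrow\ R\hbox{ weakly symmetric}.$$
Whatever the field $k$, neither implication can be reversed.
\end{theox}

We do not obtain an intrinsic description of the rings which have a symmetric monoid algebra.

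\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item Rings have a unit, except in Remark \ref{nonunital}. The zero ring is the empty product of fields.
\item $J$ is the Jacobson radical of $R$.
\item If $M$ is a finite left $R$-module, then $k[M]$ is the left $k[R]$-module with basis $[m]$, $m\in M$, and action $[a][m]=[am]$.
\item $M^\vee=\Hom_\Z(M,\Q/\Z)$ is the character module of $M$. It is a right module for $(\xi a)(m)=\xi(am)$. Likewise, the character module of a right module is a left module.
\end{itemize}
\end{notation}

\subsection{Frobenius algebras.}

\begin{de}
Let $A$ be a $k$-algebra which is free of finite rank. A linear form $\tau$ on $A$ is a \emph{Frobenius form} if the matrix of $(x,y)\mapsto\tau(xy)$ in a basis of $A$ is invertible. It is \emph{central} if $\tau(xy)=\tau(yx)$ for all $x,y$. The algebra is \emph{Frobenius} if it has a Frobenius form, and \emph{symmetric} if it has a central Frobenius form.
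\end{de}

Thus $A$ is Frobenius if and only if $A^*=\Hom_k(A,k)$ is isomorphic to $A$ as a left module, and symmetric if and only if it is isomorphic to $A$ as a bimodule. Both properties pass to direct products, direct factors, tensor products and extensions of scalars.

\begin{lemma}\label{alg}
Let $A$ and $B$ be non-zero finite dimensional algebras over a field.
\begin{enumerate}
\item The left module $A^*$ is projective if and only if $A$ is left self-injective, if and only if $A$ is right self-injective.
\item If $A\otimes B$ is self-injective, then so is $A$.
\item If $A$ becomes symmetric over an extension field, then $A$ is symmetric.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is standard, see Chapter 6 of \cite{La}. For the second, the restriction of the projective module $A^*\otimes B^*$ to $A$ is projective, and it is a sum of copies of $A^*$. The third is the Noether--Deuring theorem for the bimodules $A$ and $A^*$.
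\end{proof}

\subsection{Finite rings.}

\begin{de}
A character $\lambda\in R^\vee$ is \emph{generating} if the pairing $(a,b)\mapsto\lambda(ab)$ is non-degenerate. The finite ring $R$ is:
\begin{itemize}
\item \emph{quasi-Frobenius} if it is self-injective;
\item \emph{Frobenius} if it has a generating character, that is, if $R^\vee\cong R$ as right modules;
\item \emph{weakly symmetric} if it is quasi-Frobenius and the socle of $Re$ is isomorphic to $Re/Je$ for every primitive idempotent $e$;
\item \emph{symmetric} if it has a generating character with $\lambda(ab)=\lambda(ba)$ for all $a,b$.
\end{itemize}
\end{de}

This definition of a finite Frobenius ring agrees with the usual one, by a theorem of Hirano \cite{Hi} and Wood \cite{W1}. A product of rings has one of these four properties if and only if each factor has it.

\begin{theo}\label{qf}
Let $R$ be a finite ring.
\begin{enumerate}
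\item If $R$ is quasi-Frobenius, then projective and injective modules coincide, and every simple left module is isomorphic to a left ideal.
\item (Ikeda) Suppose that every homomorphism from a minimal left ideal to $R$ is a right multiplication, and that every homomorphism from a minimal right ideal to $R$ is a left multiplication. Then $R$ is quasi-Frobenius.
\end{enumerate}
\end{theo}
\begin{proof}
See Section 15 of \cite{La} for the first part, and \cite{Ik} or Chapter 2 of \cite{NY} for the second.
\end{proof}

We also need two elementary facts. First, the right module $R^\vee$ is an injective cogenerator. So if $R$ is quasi-Frobenius, then $R^\vee$ is projective and has every indecomposable projective right module as a summand. Second, for every idempotent $e$ we have
\begin{equation}\label{top}
(eR/eJ)^\vee\cong Re/Je .
\end{equation}
Indeed, $R/J$ is a product of matrix rings over fields. On both sides, the multiplicity of the simple module of a given factor is the rank of $e$ in this factor.

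The next lemma is Steinberg's theorem. We include its short proof.

\begin{lemma}[\cite{St}]\label{stein}
Let $\lambda$ be a generating character of $R$, let $k$ be a domain in which $|R|$ is invertible, and let $\psi:\lambda(R)\to k^\times$ be an injective homomorphism. Then $\psi\circ\lambda$ is a Frobenius form on $k[R]$.
\end{lemma}
\begin{proof}
The rows of the matrix $\big(\psi\lambda(ab)\big)_{a,b}$ are the distinct characters of the additive group of $R$. By orthogonality, its product with $\big(\psi\lambda(-cb)\big)_{b,c}$ is $|R|$ times the identity.
\end{proof}

\subsection{Principal left ideals.}

In this subsection $k$ is a field of arbitrary characteristic.

\begin{lemma}\label{ext}
Suppose that $k[R]$ is self-injective. Let $r\in R$ and $f\in k[R]$ be such that $[a]f=[b]f$ whenever $ar=br$. Then $f=[r]g$ for some $g\in k[R]$.
\end{lemma}
\begin{proof}
The rule $[ar]\mapsto[a]f$ defines a homomorphism from the left ideal $k[Rr]$ to $k[R]$. By self-injectivity it is the right multiplication by an element $g$.
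\end{proof}

\begin{prop}\label{isqf}
If $k[R]$ is self-injective, then $R$ is quasi-Frobenius.
\end{prop}
\begin{proof}
Let $\varphi:Rr\to R$ be a homomorphism of left modules, and let $s=\varphi(r)$. Lemma \ref{ext} applies to $f=[s]$, so $[s]=[r]g$. The right hand side is a combination of elements $[rc]$. Hence $s=rc$ for some $c\in R$, and $\varphi$ is the right multiplication by $c$. The same argument applies to the opposite ring, and we conclude by Ikeda's theorem.
\end{proof}

\section{Self-injectivity in the coprime case.}

In this section $k$ is an algebraically closed field in which $|R|$ is invertible, and $E$ is the right module $R^\vee$. We fix an injective homomorphism $\psi:\frac{1}{|R|}\Z/\Z\to k^\times$. The Fourier transform of $f=\sum_sf_s[s]$ is the function on $E$ given by
$$\widehat f(\xi)=\sum_{s\in R}f_s\,\psi\big(\xi(s)\big).$$
This is a linear bijection from $k[R]$ to the space of functions $E\to k$, and
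\begin{equation}\label{four}
\widehat{[a]f}(\xi)=\widehat f(\xi a).
\end{equation}
It turns Lemma \ref{ext} into a statement about subsets of $E$.

\begin{lemma}\label{sat}
Suppose that $k[R]$ is self-injective. Let $r\in R$ and let $X$ be a subset of $E$ such that, for all $\xi\in E$ and $a,b\in R$,
\begin{equation}\label{closed}
\xi a\in X\ \hbox{ and }\ ar=br\quad\Longrightarrow\quad\xi b\in X .
\end{equation}
If $x\in X$, and if $x'\in E$ satisfies $x'r=xr$, then $x'\in X$.
\end{lemma}
\begin{proof}
Let $f$ be the element whose Fourier transform is the characteristic function of $X$. By (\ref{four}) and (\ref{closed}), we have $[a]f=[b]f$ whenever $ar=br$. So $f=[r]g$ for some $g$, and $\widehat f(\xi)=\widehat g(\xi r)$ only depends on $\xi r$.
\end{proof}

We now assume that $R$ is quasi-Frobenius, and we construct such a subset. The module $E$ is projective. By the Krull--Schmidt theorem we can split off the largest common summand of $R$ and $E$. This gives decompositions of right modules
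$$R=eR\oplus(1-e)R,\qquad E=xR\oplus E',$$
with the following properties.
\begin{itemize}
\item $e$ is an idempotent, $x=xe$, and $ea\mapsto xa$ is an isomorphism from $eR$ to $xR$.
\item $(1-e)R$ and $E'$ have no indecomposable summand in common. So their quotients by the radical have no simple summand in common.
\item Every indecomposable projective module is a summand of $eR$, since it is a summand of both $R$ and $E$. So $Se\neq0$ for every simple right module $S$.
\end{itemize}

\begin{lemma}\label{r}
There is an element $r\in R$ such that $ar=0$ if and only if $ae\in J$.
\end{lemma}
\begin{proof}
The module $E$ maps onto $eR/eJ$. Taking character modules and using (\ref{top}), we get an embedding of $Re/Je$ into the left module $E^\vee\cong R$. Let $r$ be the image of the class of $e$.
\end{proof}

\begin{lemma}\label{maxcyc}
Let $\xi\in E$. If $\xi R$ meets $x+EJ$, then $\xi\in xR+EJ$.
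\end{lemma}
\begin{proof}
We denote by a bar the images in the semisimple module $E/EJ=\bar xR\oplus\bar E'$. By hypothesis $\bar\xi R$ contains $\bar xR$. Hence $\bar\xi R=\bar xR\oplus U$, where $U=\bar\xi R\cap\bar E'$.

The cyclic module $\bar\xi R$ is a quotient of $R/J$, and $\bar xR\cong eR/eJ$. Comparing multiplicities, we see that every simple summand of $U$ occurs in $(1-e)R/(1-e)J$. It also occurs in $\bar E'$. Therefore $U=0$.
\end{proof}

\begin{lemma}\label{X}
Let $N=xJ+EJ^2$ and $X=\{\xi\in E\ ;\ \xi e\in x+N\}$. Then $X$ satisfies (\ref{closed}) for the element $r$ of Lemma \ref{r}.
\end{lemma}
\begin{proof}
Suppose that $\xi a\in X$ and $ar=br$. Then $\xi ae\in x+EJ$, so $\xi\in xR+EJ$ by Lemma \ref{maxcyc}. It follows that $\xi J\subseteq N$. By Lemma \ref{r} we have $(b-a)e\in J$, so
$$\xi be=\xi ae+\xi(b-a)e\in x+N. \qedhere$$
\end{proof}

\begin{prop}\label{coprime}
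Let $k$ be an algebraically closed field in which $|R|$ is invertible. If $k[R]$ is self-injective, then $R$ is a Frobenius ring.
\end{prop}
\begin{proof}
By Proposition \ref{isqf} the ring $R$ is quasi-Frobenius, so the previous constructions apply. We first show that $E'$ is semisimple.

Clearly $x\in X$. Let $y\in E'J$. Since $Jr=0$, we have $(x+y)r=xr$. By Lemmas \ref{sat} and \ref{X}, the element $x+y$ is in $X$, that is, $ye\in N$. Now $N=xJ\oplus E'J^2$, so $ye\in E'J^2$. Thus the semisimple module $E'J/E'J^2$ is killed by $e$. No simple module is killed by $e$, so $E'J=E'J^2$. As $J$ is nilpotent, we get $E'J=0$.

Suppose that $E'\neq0$, and let $S$ be a simple summand of $E'$. The module $S$ is projective and injective. So every non-zero homomorphism from $S$ or to $S$ splits, and there is no such homomorphism between $S$ and an indecomposable module which is not isomorphic to $S$. Therefore $R\cong M_m(F)\times R'$, where $F$ is a finite field and $S$ is the simple module of the first factor. Since $|M_m(F)^\vee|=|M_m(F)|$, the multiplicity of $S$ is $m$ in both $R$ and $E$. But then all the copies of $S$ lie in the common summand $xR$, a contradiction.

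So $E=xR$ is cyclic. Since $|E|=|R|$, it is isomorphic to $R$.
\end{proof}

\section{The $p$-local case.}

In this section $k$ is a field of characteristic $p$ and the order of $R$ is a power of $p$. There is no Fourier transform in this situation. We use instead the elements
$$\sigma_L=\sum_{s\in L}[s]\in k[R],$$
where $L$ is a left ideal of $R$.

\begin{lemma}\label{sigma}
Let $a\in R$, and let $L$ be a left ideal which contains a copy of every simple left module.
\begin{enumerate}
\item If $a$ is invertible, then $[a]\sigma_L=\sigma_L$ and $\sigma_R[a]=\sigma_R$.
\item Otherwise, $[a]\sigma_L=0$ and $\sigma_R[a]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is clear. Suppose that $a$ is not invertible. Its image in $R/J$ is not invertible, so $a$ kills a non-zero element of some simple module. Hence the kernel $K$ of the additive map $s\mapsto as$ on $L$ is a non-trivial $p$-group, and
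$$[a]\sigma_L=|K|\sum_{t\in aL}[t]=0.$$
Similarly, the map $s\mapsto sa$ on $R$ has a non-trivial kernel, so $\sigma_R[a]=0$.
\end{proof}

\begin{prop}\label{plocal}
Let $k$ be a field of characteristic $p$ and $R$ be a ring of order a power of $p$. If $k[R]$ is self-injective, then $R$ is a product of fields.
\end{prop}
\begin{proof}
By Proposition \ref{isqf} and Theorem \ref{qf}, there is a left ideal $L$ which is the direct sum of one copy of each simple left module. By Lemma \ref{sigma}, the lines $k\sigma_R$ and $k\sigma_L$ are left ideals of $k[R]$, and $\sigma_R\mapsto\sigma_L$ is a homomorphism of left modules. By self-injectivity, $\sigma_L=\sigma_Rg$ for some $g\in k[R]$.

The same lemma shows that $k\sigma_R$ is also a right ideal. So $\sigma_L\in k\sigma_R$, which forces $L=R$. Thus $R$ is semisimple and each simple module occurs once in it. It is a product of finite division rings, and these are fields by Wedderburn's theorem.
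\end{proof}

\section{Frobenius forms over the ring of integers.}

The form of Lemma \ref{stein} requires roots of unity. Over a field they can be removed by descent, but this argument is not available over an arbitrary commutative ring. We replace this form by one with integer values.

\begin{prop}\label{integral}
Let $R$ be a Frobenius ring of characteristic $p^n$, with $n\geqslant1$. Let $\lambda$ be a generating character, viewed as a map from $R$ to $\Z/p^n\Z$. Define $g:\Z/p^n\Z\to\Z$ by
$$g(z)=\begin{cases}2&\hbox{if }z\in\{1,p,\dots,p^{n-1}\},\\ 1&\hbox{otherwise.}\end{cases}$$
Then the determinant of the matrix $\big(g\lambda(ab)\big)_{a,b\in R}$ is a power of $p$, up to a sign.
\end{prop}
\begin{proof}
Let $\mathcal O\subset\C$ be the ring generated by $1/p$ and the algebraic integers. The determinant is a rational integer, so it is enough to show that it is invertible in $\mathcal O$.

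Let $\psi(z)=\exp(2\pi iz/p^n)$. By Fourier inversion,
$$g(z)=\sum_{t\in\Z/p^n\Z}c_t\,\psi(tz),\qquad\hbox{where}\quad c_t=p^{-n}\sum_zg(z)\psi(-tz)\in\mathcal O .$$
Let $u=\sum_tc_t[t]$. This is an element of the monoid algebra $\mathcal O[\Z/p^n\Z]$, which is a central subalgebra of $\mathcal O[R]$. The linear forms $g\lambda$ and $\psi\lambda$ on $\mathcal O[R]$ are related by $g\lambda(y)=\psi\lambda(uy)$. By Lemma \ref{stein}, it remains to prove that $u$ is invertible in $\mathcal O[\Z/p^n\Z]$.

This algebra is commutative, so its regular representation is triangularizable over $\C$. The determinant of the multiplication by $u$ is then a product of numbers $\chi(u)=\sum_tc_t\chi(t)$, where $\chi$ is a homomorphism of multiplicative monoids from $\Z/p^n\Z$ to $\C$. We check that each of them is invertible in $\mathcal O$.

If $\chi(0)=1$, then $\chi$ is constant, and $\chi(u)=g(0)=1$.

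Otherwise $\chi$ vanishes on the nilpotent elements, so it is a Dirichlet character modulo $p^n$. The constant function $1$ does not contribute to $c_t$ for $t\neq0$, so
$$\chi(u)=p^{-n}\sum_{m=1}^{n}G_m,\qquad\hbox{where}\quad G_m=\sum_{t\in(\Z/p^n\Z)^\times}\chi(t)\,\psi(-tp^{n-m}).$$
Let $U_m$ be the group of units congruent to $1$ modulo $p^m$, and let $d\geqslant1$ be the least integer such that $\chi$ is trivial on $U_d$.
\begin{itemize}
\item If $m<d$, then $\psi(-tp^{n-m})$ is constant on each coset of $U_m$, and $\chi$ has sum zero on it. So $G_m=0$.
\item If $m>d$, then $\chi$ is constant on each coset of $U_{m-1}$, and $\psi(-tp^{n-m})$ has sum zero on it. So $G_m=0$.
\item We have $G_d=p^{n-d}G$. If $\chi$ is the principal character, then $G=-1$. Otherwise $G$ is the Gauss sum of a primitive character modulo $p^d$, and $G\overline G=p^d$.
\end{itemize}
In all cases $\chi(u)=p^{-d}G$ is invertible in $\mathcal O$.
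\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The monoid $R$ is the product of the monoids $R_p$, so $k[R]\cong\bigotimes_pk[R_p]$.

Suppose that (3) holds. If $p$ divides $|R|$ and is invertible in $k$, then $k[R_p]$ is Frobenius by Proposition \ref{integral}. For the other primes, $k[R_p]$ is a tensor product of algebras $k[F]$, where $F$ is a finite field. The central idempotent $[0]$ gives an isomorphism $k[F]\cong k\times k[F^\times]$, and a group algebra is Frobenius. So (2) holds.

It is clear that (2) implies (1).

Suppose that (1) holds. Let $\mathfrak m$ be a maximal ideal of $k$ and let $K$ be an algebraic closure of $k/\mathfrak m$. Condition (1) is preserved by extension of scalars. So, by Lemma \ref{alg}, each algebra $K[R_p]$ is self-injective. If $p$ is not the characteristic of $K$, then $R_p$ is Frobenius by Proposition \ref{coprime}. If $p$ is the characteristic of $K$, then $R_p$ is a product of fields by Proposition \ref{plocal}, and in particular it is Frobenius. So $R$ is Frobenius. Finally, a prime $p$ which is not invertible in $k$ lies in some maximal ideal $\mathfrak m$, and this choice of $\mathfrak m$ shows that $R_p$ is a product of fields.
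\end{proof}

\begin{coro}
Let $R$ be a finite ring. Then $\theta_R\neq0$ if and only if $R$ is Frobenius. In this case, a prime $p$ divides all the coefficients of $\theta_R$ if and only if $R_p$ is not a product of fields.
\end{coro}
\begin{proof}
Let $K$ be an algebraically closed field. The image of $\theta_R$ over $K$ is non-zero if and only if it takes a non-zero value, that is, if and only if $K[R]$ is Frobenius. We apply Theorem \ref{A} to $\C$ and to $\overline{\F}_p$.
\end{proof}

\begin{re}\label{nonunital}
The determinant is also defined for a finite ring without unit, and it is then zero. Indeed, suppose that $\tau$ is a Frobenius form on $\C[R]$. There is $v\in\C[R]$ such that $\tau(vy)=\tau(y)$ for all $y$. Then $\tau(vyz)=\tau(yz)$ for all $y,z$, so $v$ is a left unit of $\C[R]$. It follows that $s\in Rs$ for every $s\in R$.

Now let $a\in R$ act as a left unit on a subset $T$, and let $s\in R$. Choose $b$ with $b(s-as)=s-as$. Then $a+b-ba$ acts as a left unit on $T\cup\{s\}$. By this classical induction $R$ has a left unit. It has a right unit for the same reason.
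\end{re}

\section{Symmetry of the monoid algebra.}

In this section $k$ is a field. We prove Theorem \ref{B}, starting with the two implications.

\begin{prop}\label{impl}
Suppose that $|R|$ is invertible in $k$.
\begin{enumerate}
\item If $R$ is symmetric, then $k[R]$ is symmetric.
\item If $k[R]$ is symmetric, then $R$ is weakly symmetric.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{alg}, we may assume that $k$ is algebraically closed. The first part follows from Lemma \ref{stein}.

Suppose that $k[R]$ is symmetric. By Theorem \ref{A}, the ring $R$ has a generating character $\lambda$. Let $\nu$ be the automorphism of $R$ defined by $\lambda(ab)=\lambda(b\,\nu(a))$. The Frobenius form $\tau=\psi\lambda$ satisfies $\tau(yz)=\tau(z\,\nu(y))$ on $k[R]$. A central Frobenius form can be written $y\mapsto\tau(yu)$ with $u$ invertible. Then
$$\tau(zyu)=\tau(yzu)=\tau(zu\,\nu(y))$$
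for all $y$ and $z$, so $\nu(y)=u^{-1}yu$.

Let $e\in R$ be an idempotent and $S$ be a simple left $R$-module. The rank of $[e]$ on $k[S]$ is $|eS|$. Since $[e]$ and $[\nu(e)]$ are conjugate, we have $|eS|=|\nu(e)S|$ for every $S$. Hence $Re\cong R\nu(e)$. On the other hand, $\lambda(eab)=\lambda(ab\,\nu(e))$, so the pairing $\lambda(ab)$ identifies $R\nu(e)$ with $(eR)^\vee$. By (\ref{top}), the socle of this module is isomorphic to $Re/Je$.
\end{proof}

\begin{ex}\label{quantum}
Let $F$ be a finite field and let $t\in F$ be different from $0$ and $1$. The ring $R=F\langle x,y\rangle/(x^2,\,y^2,\,yx-txy)$ is local and Frobenius, hence weakly symmetric. Let $\tau$ be a central form on $k[R]$. If $a\in R$ has constant term $c$, then
$$\tau(axy)=\tau\big((cx)y\big)=\tau\big(y(cx)\big)=\tau(ayx).$$
So the non-zero element $[xy]-[yx]$ is orthogonal to $k[R]$, and $k[R]$ is not symmetric.
\end{ex}

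We now construct a ring which is not symmetric, but which has a symmetric monoid algebra. It is a Hochschild extension of an algebra by its dual; see \cite{OTY} for the symmetry of such extensions. The idea is that a central additive character vanishes on all sums of commutators, whereas a central form on $k[R]$ only has to compare $ab$ with $ba$. So we use a sum of two commutators which is not a commutator.

Let $p$ be a prime and let $V$ be an $\F_p$-vector space with basis $x_1,\dots,x_4$. The tensor
$$w=x_1\otimes x_2-x_2\otimes x_1+x_3\otimes x_4-x_4\otimes x_3$$
has rank $4$. Let $T=\F_p\oplus V\oplus(V\otimes V)$ be the tensor algebra of $V$ modulo the terms of degree at least $3$. We write $a_0,a_1,a_2$ for the homogeneous components of $a\in T$.

\begin{lemma}\label{h}
There is a function $h:T\to\F_p$ such that $h(ab)=h(ba)$ and $h(c+tw)=h(c)+t$ for all $a,b,c\in T$ and $t\in\F_p$.
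\end{lemma}
\begin{proof}
Consider the equivalence relation on $T$ generated by the moves
$$c=ab+tw\ \longmapsto\ c'=ba+tw,\qquad a,b\in T,\ t\in\F_p.$$
The group $\F_pw$ acts by translation on the set of classes. It is enough to show that this action is free, since we can then give $h$ the value $0$ on one class in each orbit.

In a move we have
$$c_1=c_1'=a_0b_1+b_0a_1\qquad\hbox{and}\qquad c'-c=b_1\otimes a_1-a_1\otimes b_1 .$$
If $c'\neq c$, then $a_1$ and $b_1$ are linearly independent.
\begin{itemize}
\item Suppose that $c_1\neq0$. Since $c_1$ is in the span of $a_1$ and $b_1$, the difference $c'-c$ lies in the subspace $\{c_1\otimes v-v\otimes c_1\ ;\ v\in V\}$. So the class of $c$ is contained in one coset of this subspace. The elements of the subspace have rank at most $2$, so it contains no non-zero multiple of $w$.
\item Suppose that $c_1=0$. In a move with $c'\neq c$ we must have $a_0=b_0=0$. So $c$ and $c'$ both belong to the set $D_t=\{v\otimes v'+tw\ ;\ v,v'\in V\}$. The sets $D_t$ are pairwise disjoint, because $w$ has rank $4$. Hence each $D_t$ is a union of classes, and an element with $c_1=0$ which is in no $D_t$ is alone in its class. The translation by $sw$ sends $D_t$ to $D_{t+s}$.
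\end{itemize}
In both cases, $c$ is not equivalent to $c+sw$ for $s\neq0$.
\end{proof}

Let $B=T/\F_pw$. This is a local graded algebra of dimension $20$. Let $B^*$ be its dual bimodule, and let $\varepsilon\in B^*$ be the form $a\mapsto a_0$, so that $a\varepsilon=\varepsilon a=a_0\varepsilon$. Choose a linear form $\beta$ on $V\otimes V$ with $\beta(w)=1$. We define a product on $R=B\oplus B^*$ by
$$(a,f)(b,g)=\big(ab,\ ag+fb+\beta(a_1\otimes b_1)\,\varepsilon\big).$$
Since $(ab)_1=a_0b_1+b_0a_1$, we have
$$\beta(a_1\otimes b_1)c_0+\beta\big((ab)_1\otimes c_1\big)=a_0\beta(b_1\otimes c_1)+\beta\big(a_1\otimes(bc)_1\big),$$
so this product is associative. The ring $R$ is local, of order $p^{40}$, with unit $(1,0)$.

\begin{prop}\label{counter}
The ring $R$ is not symmetric, but $k[R]$ is symmetric for every field $k$ of characteristic different from $p$.
\end{prop}
\begin{proof}
Let us write $x_i$ for $(x_i,0)$. In $R$ we have
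$$x_1x_2-x_2x_1+x_3x_4-x_4x_3=(0,\varepsilon).$$
So a character $\lambda$ with $\lambda(rs)=\lambda(sr)$ for all $r,s$ vanishes on the non-zero ideal $\F_p(0,\varepsilon)$. It cannot be generating, and $R$ is not symmetric.For the second assertion we may assume, by Lemma \ref{alg}, that there is an injective homomorphism $\psi:\F_p\to k^\times$. The function $c\mapsto h(c)-\beta(c_2)$ on $T$ is invariant under translation by $w$, so it defines a function $\varphi$ on $B$. We set
$$\tau(a,f)=\psi\big(f(1)+\varphi(a)\big).$$
Then
$$\tau\big((a,f)(b,g)\big)=\psi\big(f(b)\big)\,\psi\big(g(a)\big)\,\mu(a,b),\qquad\hbox{where}\quad\mu(a,b)=\psi\big(\beta(a_1\otimes b_1)+\varphi(ab)\big).$$
If $\tilde a$ and $\tilde b$ are lifts of $a$ and $b$ to $T$, then
$$\beta(a_1\otimes b_1)+\varphi(ab)=h(\tilde a\tilde b)-a_0\beta(\tilde b_2)-b_0\beta(\tilde a_2).$$
By Lemma \ref{h} this is symmetric in $a$ and $b$. So $\tau$ is central.

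Let $v=\sum v_{b,g}[(b,g)]$ be such that $\tau\big([(a,f)]v\big)=0$ for all $(a,f)$. This means that
$$\sum_{b\in B}\psi\big(f(b)\big)\,\mu(a,b)\sum_{g\in B^*}\psi\big(g(a)\big)\,v_{b,g}=0 .$$
The characters $f\mapsto\psi(f(b))$ of $B^*$ are linearly independent, and $\mu(a,b)\neq0$. So the inner sum is zero for all $a$ and $b$. The characters $a\mapsto\psi(g(a))$ of $B$ are also linearly independent, so $v=0$. Hence $\tau$ is a Frobenius form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The two implications are given by Proposition \ref{impl}. Choose a prime $p$ different from the characteristic of $k$. The first implication cannot be reversed by Proposition \ref{counter}. The second cannot be reversed by Example \ref{quantum}, with $F=\F_{p^2}$.
\end{proof}

\end{document}
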